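\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.3in, bottom=1.0in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Legendrian knots with and without characterizing slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two Legendrian knots in the standard contact $3$-sphere have contactomorphic contact surgeries of small negative slope, with no assumption of Legendrian simplicity. It follows that a Legendrian knot has either infinitely many characterizing slopes or none, and that all but finitely many Legendrian representatives of each knot type have infinitely many. We also construct a Legendrian knot that has none, so the contact analogue of Lackenby's theorem is false.
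\end{abstract}

\maketitle

\section{Introduction}

A rational number $r$ is a \emph{characterizing slope} for a knot $K\subset S^3$ if the oriented manifold $S^3_r(K)$ is not the $r$-surgery on any other knot. Lackenby \cite{La19} proved that every knot has infinitely many characterizing slopes. Extending work of Lackenby and McCoy, Sorya \cite{So24} proved that all slopes with sufficiently large denominator are characterizing.

For a Legendrian knot $L$ in $(S^3,\xi_{st})$ and $r\in\mathbb Q\setminus\{0\}$, let $L(r)$ be the finite collection of manifolds obtained by contact $r$-surgery, one for each tight contact structure on the surgery torus. We write $L(r)\cong L'(r)$ if the members of the two collections can be paired off by contactomorphisms, which we always take to preserve the coorientation. Following Casals, Etnyre and Kegel \cite{CEK}, we call $r$ \emph{characterizing} for $L$ if $L(r)\cong L'(r)$ forces $L$ and $L'$ to be isotopic as unoriented Legendrian knots.

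The slopes $+1$ and $-1$ need not be characterizing \cite{Et08,CEK}. On the other hand, $\pm1/n$ is characterizing for large $n$ if the knot type is hyperbolic and Legendrian simple \cite{CEK}. Li and Zhang \cite{LZ} proved that if $r+tb(L)$ is smoothly characterizing, then $L(r)$ determines the knot type, $tb(L)$ and $|rot(L)|$. Such an $r$ is therefore characterizing when these invariants determine $L$. Beyond that case, Floer theory distinguishes negative surgeries on certain families of knots \cite{BEE,WZ,LWZ}.

In this paper we remove the uniqueness assumption for small negative slopes. Two oriented Legendrian knots are \emph{positively adjacent} if they lie in a solid torus $D^2\times S^1$ on which
\[
\xi_{st}=\ker(f\,d\theta+\beta),\qquad f\in C^\infty(D^2),\quad \beta\in\Omega^1(D^2),
\]
in the following way. The set $f^{-1}(0)$ consists of two chords, $f>0$ between them, and the knots are fibers over points of the two chords, oriented by $\theta$. They are \emph{negatively adjacent} if instead $f<0$ between the chords. Thus adjacent knots cobound a convex annulus whose dividing set is one closed curve. Knots that cobound an annulus with zero twisting need not be isotopic, by work of Ghiggini \cite{Gh06} in $T^3$ and of Dynnikov, Prasolov and Shastin \cite{DP,DS} in $S^3$.

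Let $\sim_\pm$ be the equivalence relation generated by Legendrian isotopy and adjacency of sign $\pm$. We call $L$ and $L'$ \emph{twins} if they can be oriented so that both $L\sim_+L'$ and $L\sim_-L'$.

Let $p,q$ be coprime positive integers. We call $r=-p/q$ \emph{$c$-small} for $L$ if $q>cp$. When $L$ is a cable of a nontrivial knot and its cabling slope equals $tb(L)$, we also require $p>c$.

\begin{theorem}\label{thm:main}
For every Legendrian knot $L\subset(S^3,\xi_{st})$ there is a constant $c$, depending only on the knot type and $tb(L)$, with the following property. Let $r=-p/q$ be $c$-small, and let $L'$ be any Legendrian knot.
\begin{enumerate}
\item If $p\geq2$, then $L(r)\cong L'(r)$ if and only if $L$ and $L'$ are twins.
\item If $p=1$, then $L(r)\cong L'(r)$ if and only if $L$ and $L'$ are related by isotopies and adjacencies of either sign.
\end{enumerate}
Moreover, twins satisfy $L(r)\cong L'(r)$ for every $r\neq0$.
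\end{theorem}

\begin{corollary}\label{cor:dichotomy}
The following are equivalent for a Legendrian knot $L$.
\begin{enumerate}
\item $L$ has a characterizing slope.
\item Every twin of $L$ is Legendrian isotopic to $L$.
\item For some $c$, every $c$-small slope $-p/q$ with $p\geq2$ is characterizing for $L$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:genus}
If $L$ has Seifert genus $g$ and $|tb(L)|+|rot(L)|\geq2g$, then these conditions hold. In particular, all but finitely many Legendrian representatives of each knot type have infinitely many characterizing slopes.
\end{corollary}

One would like to drop the word ``twin'' and conclude that every Legendrian knot has a characterizing slope. This is not possible.

\begin{theorem}\label{thm:none}
There are Legendrian knots $L,L'\subset(S^3,\xi_{st})$, not isotopic as unoriented Legendrian knots, with $L(r)\cong L'(r)$ for all $r\in\mathbb Q\setminus\{0\}$. In particular, $L$ has no characterizing slope.
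\end{theorem}

\begin{example}
The knot $\overline{5_2}$ has two Legendrian representatives with $tb=1$, and $-1$ is characterizing for each \cite{BEE,LZ}. By Corollary~\ref{cor:dichotomy}, so is every sufficiently small $-p/q$ with $p\geq2$. No slope $r\notin[-1,0)$ is characterizing for them. Indeed, each member of $L(r)$ is then a filling of the exterior of $S_+L$ or $S_-L$, where $S_\pm$ denotes stabilization, and the two knots have the same stabilizations \cite{ENV}. So some restriction on $r$ is needed in Theorem~\ref{thm:main}.
\end{example}

Our constant $c$ is not effective, and we do not decide the slopes that are not $c$-small.

The main tool is a theorem on thickening convex tori, Theorem~\ref{thm:thick}. Its proof adapts the method of Colin, Giroux and Honda \cite{CGH}, who put dividing sets in normal form on a triangulation and extract a surface from the weights. The fact that adjacent knots have the same $\pm1/n$-surgeries is close to the contact annulus twist of \cite{CEK}. Theorem~\ref{thm:none} uses solid tori of the kind found by Yasui \cite{Ya16} and explained in \cite{Mc,CEM}. It also uses the method of \cite{CEM} for recovering a Legendrian knot from its cable, and the idea, which goes back to Traynor \cite{Tr01} and Mishachev \cite{Mi03}, that parallel Legendrian copies cannot be freely permuted.

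\section{Preliminaries}

\subsection{Topological surgery}

\begin{theorem}[\cite{So24}]\label{thm:sorya}
For every knot $K\subset S^3$, all slopes with sufficiently large denominator are characterizing.
\end{theorem}

\begin{lemma}\label{lem:core}
Let $K$ be neither trivial nor a torus knot, and let $L$ represent $K$ with $tb(L)=t$. If $c$ is large and $r$ is $c$-small, then every orientation-preserving diffeomorphism of $S^3_{t+r}(K)$ is isotopic to one that preserves the surgery torus and all slopes on its boundary.
\end{lemma}

\begin{proof}
We argue as in \cite{La19,So24}. The outermost JSJ piece of the knot exterior is hyperbolic, a cable space or a composing space \cite{Bu06}. In the hyperbolic case, for large $c$ the filled piece is hyperbolic, and the core is shorter than all other closed geodesics in the hyperbolic pieces of $S^3_{t+r}(K)$.

In the other cases the fiber slope is $\infty$ or an integer. Its distance from $t+r$ is at least $q-p$, unless it equals $t$, when the distance is $p$. So the core is an exceptional fiber of larger order than any other in the Seifert pieces.

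In all cases a diffeomorphism preserves the filled piece up to isotopy, and can be made an isometry or fiber-preserving there \cite{Wa68,GMT}. Hence it preserves the core. On the boundary torus it preserves the orientation, the longitude and the slope $t+r\neq0$, so it acts on homology by $\pm1$.
\end{proof}

\subsection{Convex surfaces}
We use convex surface theory as in \cite{Ho00,Ho02}, and apply Legendrian realization and Giroux flexibility without comment. A standard neighborhood of $L$ is written $N(L)$. The \emph{slope} of a convex torus is that of its dividing curves, and slopes increase when a solid torus is thickened. We write $s^+$ for the largest rational number joined to $s$ by a Farey edge. If $s<0$, then $s^+$ is the next vertex on the shortest increasing path from $s$ to $0$. We need the following facts.

\begin{itemize}
\item[(C1)] A tight ball with convex boundary has connected dividing set and is determined by it. Contactomorphisms of such a ball relative to the boundary, and those of $(S^3,\xi_{st})$, are contact isotopic to the identity \cite{El92}.
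\item[(C2)] Attach a bypass to a torus of slope $s$, on the side where slopes increase, along a straight arc of slope $\rho\neq s$. If there are more than two dividing curves, their number drops by two. Otherwise the layer is a basic slice, and the new slope is the last vertex on the way from $s$ to $\rho$, other than $\rho$, that is joined to $s$ by an edge. In a tight manifold, any bypass attached to a torus with two dividing curves either leaves two dividing curves or produces four of the same slope.
\item[(C3)] A tight solid torus with two dividing curves factors along the shortest Farey path from the meridian to the boundary slope. It determines, and is determined by, the number of positive basic slices in each continued fraction block. In particular, its Legendrian core of maximal twisting is unique up to contactomorphism relative to the boundary, and every Legendrian core is a stabilization of such a core. In any tight solid torus, the layer between two concentric convex tori of equal slope is $S^1$-invariant.
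\item[(C4)] Two convex surfaces with the same Legendrian boundary that are isotopic relative to the boundary are related by a sequence of bypass attachments and isotopies through convex surfaces. Consecutive surfaces can be taken to have disjoint interiors.
\end{itemize}

We use the theorem of Fuchs and Tabachnikov in the following form. Its proof adds zigzags to a given smooth isotopy, and so applies to arcs as well as knots.

\begin{theorem}[\cite{FT,DG}]\label{thm:FT}
Let two Legendrian knots, or two Legendrian arcs with fixed ends, be joined by a smooth isotopy in a contact $3$-manifold. After stabilization they are joined by a Legendrian isotopy in the same homotopy class. If their contact framings and rotation numbers agree along the smooth isotopy, it suffices to apply $S_+^lS_-^l$ to both, for any large $l$.
\end{theorem}

\subsection{Contact surgery}
Write $N(L)=D^2\times S^1$ with $S^1=\mathbb R/\mathbb Z$ and $\xi=\ker(f\,d\theta+\beta)$, where $f^{-1}(0)$ is one chord. Measure slopes from the contact framing. On either side of the chord, $d(\beta/f)$ is an area form of infinite total area. The boundary of the tube over a disk of area $m$ has a linear characteristic foliation of slope $-1/m$. For $m\in\mathbb N$, perturb this torus to have two dividing curves. The complement of the tube in $N(L)$ is then a basic slice with slopes $-1/m$ and $0$. We call it $B^m_+$ or $B^m_-$ according to the sign of $f$ on the disk. These are the two basic slices with these slopes.

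\begin{lemma}\label{lem:if}
Twins have contactomorphic $r$-surgeries for all $r\neq0$. Adjacent knots have contactomorphic $\pm1/n$-surgeries.
\end{lemma}

\begin{proof}
Let $L,L'$ be adjacent with sign $\sigma$, and take the tube over a disk of area $m$ between the two chords. It lies in an invariant standard neighborhood of $L$, and also in one of $L'$. So the exteriors of $L$ and $L'$ become contactomorphic, relative to the boundary, after $B^m_\sigma$ is attached. The same follows whenever $L\sim_\sigma L'$.

Every tight surgery torus has a collar $B^m_+$ or $B^m_-$ for large $m$. Hence it gives the same manifold when glued to the exteriors of two twins. For $r=\pm1/n$ the surgery torus is a standard neighborhood, and it has collars of both signs.
\end{proof}

\section{Thickening convex tori}

Let $T$ be a convex boundary torus of slope $s$ with two dividing curves, and suppose that slopes increase into the manifold. A \emph{thickening} of $T$ is a collar that is a basic slice with slopes $s$ and $s^+$. Two thickenings are \emph{compatible} if, up to contact isotopy, they are equal or are neighborhoods of $T\cup D$ and $T\cup D'$ for disjoint bypasses $D,D'$. They are \emph{equivalent} if they are joined by a chain of compatible thickenings.

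\begin{theorem}\label{thm:thick}
Let $X$ be a compact connected oriented $3$-manifold. Suppose that $\partial X$ is an incompressible torus $T$, possibly together with a second torus carrying a fixed dividing set. Choose coordinates on $T$ in which slopes increase into $X$. There is an $\epsilon>0$ such that the following holds for every tight contact structure on $X$ with convex boundary for which $T$ has slope in $(-\epsilon,0)$.
\begin{enumerate}
\item $T$ has a collar whose other boundary has two dividing curves of slope $0$.
\item If $T$ has two dividing curves, all thickenings of $T$ are equivalent.
\end{enumerate}
\end{theorem}

The interval must be one-sided: the non-thickenable tori of \cite{ELT} have slopes $(2g-1)/k$, which tend to $0$ from above.

\subsection{States}
Fix an ideal triangulation of $X$, regarded as a decomposition into truncated tetrahedra. It has long edges, hexagonal faces, and short edges that triangulate $\partial X$. Draw the short edges on the flat torus $T$ as polygonal arcs with no side of slope $0$. We may take the dividing set $\Gamma_T$ to be linear. If $\epsilon$ is small, a small perturbation moves the vertices onto $\Gamma_T$, and the slopes of the sides stay outside a fixed neighborhood of $0$. On the second torus we fix the short edges once and for all, with vertices on the dividing set. In this section \emph{bounded} means bounded independently of the contact structure and of all later choices.

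A \emph{skeleton} is a union of tubes that are standard neighborhoods of Legendrian arcs isotopic to the long edges, and that meet $\partial X$ in small disks about the vertices. Let $H$ be its complement. We regard the isotopy class of the faces in $H$ as part of the data. The boundary of a face runs along short edges and along straight lines on the tubes. We require the twisting of each tube relative to these lines to be negative, so that its two dividing arcs are left-handed helices. A tube is \emph{long} if each line on it meets the dividing set at least ten times.

A \emph{state} is a skeleton together with a choice of convex faces with Legendrian boundary. The faces cut $H$ into balls. On the boundary sphere of each ball the dividing set is a single circle $\Gamma$. Let $E$ be the union of the four face boundaries on this sphere, pushed slightly into $\partial H$.

A \emph{segment} is a subarc of $E$ given by a side of a short edge on $T$ or by a line on a long tube. The segments are disjoint and bounded in number, and they contain all but boundedly many points of $E\cap\Gamma$. A \emph{triple} is a subarc of $E$ through three consecutive points of $E\cap\Gamma$. A \emph{reduction} is a bypass in $H$ attached along a triple in a segment, or along a small push-off of one.

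\subsection{Trivial arcs}
Direct the circles of $E$, and view the sphere from outside its ball. Let $x_1,x_2,\dots$ be consecutive points of $E\cap\Gamma$, and let $c_i\subset E$ be the \emph{chord} from $x_i$ to $x_{i+1}$. The chords lie alternately in the two disks bounded by $\Gamma$. Let $I_i$ be the arc of $\Gamma$ with ends $x_i,x_{i+1}$ that lies to the left of $c_i$. Both $I_i$ and $I_{i+1}$ leave $x_{i+1}$ to the left, so one contains the other.

A bypass move from inside the ball cuts $\Gamma$ at three points. It either splits $\Gamma$ into three circles or reglues the three arcs in the opposite cyclic order. In the second case the attaching arc is \emph{trivial}. The bypass then exists in the ball \cite{Ho02}, and it is unique up to contact isotopy by (C1). The two cases correspond to the two ways of nesting $I_i$ and $I_{i+1}$.

To see which is which, cut open a standard neighborhood of a Legendrian knot with very negative twisting. Its dividing curves are left-handed helices, and the arcs $I_i$ along a longitude decrease. There is no bypass along this longitude from inside, since it would produce a meridional dividing curve. Hence
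\begin{equation}\label{eq:trivial}
(x_i,x_{i+1},x_{i+2})\text{ is trivial}\iff I_i\subset I_{i+1}.
\end{equation}

Two disjoint attaching arcs \emph{alternate} if their six points alternate along $\Gamma$. If two trivial arcs do not alternate, the move along one preserves the cyclic order of the points of the other. So they bound disjoint bypasses.

\begin{lemma}\label{lem:triples}
Let $\alpha,\beta$ be trivial triples in a segment, with no trivial triple between them.
\begin{enumerate}
\item After a small push of $\beta$ to one side, $\alpha$ and $\beta$ are disjoint and do not alternate.
\item A trivial arc $\gamma$ disjoint from the segment does not alternate with both $\alpha$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=(x_1,x_2,x_3)$ and $\beta=(x_j,x_{j+1},x_{j+2})$ with $j\geq2$. The points of $\alpha$ cut $\Gamma$ into $I_1$, $I_2\setminus I_1$ and the complement of $I_2$. If $j\geq3$, then $I_2\supset I_3\supset\dots\supset I_j$. Since $c_3$ cannot cross $c_1$, we have $I_j\subset I_3\subset I_2\setminus I_1$.

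(1) If $j=2$, push $\beta$ to the right. Its first two points then lie outside $I_2$. If $j\geq3$, push $\beta$ to the left. Its first two points then lie in $I_2\setminus I_1$.

(2) Suppose that $\gamma$ alternates with $\alpha$. To alternate with $\beta$, it must have exactly one point in $I_j$. This fails for $j=2$, because $I_2$ contains two points of $\gamma$. Let $j\geq3$, and let $g$ be the point of $\gamma$ in $I_2\setminus I_1$. The chord of $\gamma$ in the same disk as $c_1$ cannot cross $c_1$, so it joins $g$ to the point of $\gamma$ outside $I_2$. It cannot cross $c_3$ either, so $g\notin I_3$. Thus $I_j$ contains no point of $\gamma$.
\end{proof}

\subsection{Existence of reductions}

\begin{proposition}\label{prop:many}
If $\epsilon$ is small enough, every state has a segment containing at least two trivial triples.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of states, with slopes strictly increasing to $0$, in which each segment contains at most one trivial triple. We will find a compressing disk for $T$.

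\textbf{Step 1: spirals.} The chords cut the two disks bounded by $\Gamma$ into \emph{tiles}. A tile with exactly two chords is a \emph{rectangle}. Call a chord \emph{special} if it belongs to a trivial triple or to a triple not contained in a segment. There are boundedly many of these. By \eqref{eq:trivial}, if a tile has only one chord, that chord is special. So the trees dual to the chords have boundedly many leaves, and only boundedly many chords lie on tiles that are not rectangles. We call these special too, along with the chords of the boundedly many tiles that meet the end of a tube. The other chords form a bounded number of \emph{runs} of consecutive chords. Along each run the arcs $I_i$ decrease.

For chords $c_i,c_{i+2}$ of a run, let $P_i$ be the region between them. Its other two sides are the arcs of $\Gamma$ from $x_i$ to $x_{i+2}$ and from $x_{i+1}$ to $x_{i+3}$, and it shares the second with $P_{i+1}$. The regions of a run have disjoint interiors, so all but boundedly many contain no special chord. Such a $P_i$ is a chain of rectangles. Its length is bounded, because each run has at most one chord in its interior. Indeed, if $c'_j$ and $c'_{j+2}$ were two such chords, then $c'_{j+1}$ would join the two sides of $P_i$ and would cross $c_{i+1}$.

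A union of consecutive regions without special chords is an annulus in which $\Gamma$ consists of two left-handed helices. Any run that enters this annulus crosses it. We call a maximal annulus of this kind a \emph{spiral}. Thus, apart from boundedly many tiles, each sphere is a disjoint union of boundedly many spirals, and each spiral makes boundedly many passages through the faces.

\textbf{Step 2: a surface.} Each face is seen from two sides. After discarding boundedly many dividing arcs of the faces, group the rest into boundedly many \emph{bands} of parallel arcs, so that on each side every band lies in a single passage of a spiral. The \emph{weight} of a band is its number of arcs. The weight of a spiral is the number of arcs in one chosen passage.

For every passage, the weights of its bands add up to the weight of the spiral plus a bounded constant. Orient all components of $\Gamma_T$ in parallel. The class $[\Gamma_T]\in H_1(T)$ is determined by its intersection numbers with two fixed closed paths of short edges. Each of these numbers is a signed sum of weights of bands, plus a bounded constant.

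Pass to a subsequence in which all these constants, and all incidences among spirals, bands and segments, are the same. By Dickson's lemma there are two states, with slopes $s<s'$ and dividing sets $\Gamma_T,\Gamma'_T$, such that every weight of the second is at least the corresponding weight of the first. The differences of the weights satisfy the same equations without the constants.

Work in the first state. In each band draw as many arcs as the difference of its weights, parallel to the dividing arcs. In each spiral draw as many parallel core curves as the difference of its weights. By the equations, the curves can be drawn through these arcs. They bound disjoint disks in the balls, and the disks fit together to form a surface in $H$. Each boundary curve of this surface lies on $T$ or is a meridian of a tube. Cap off the meridians to obtain a surface $S\subset X$. The curves of $\partial S$ follow the rectangles on $T$, so they inherit an orientation from $\Gamma_T$, and
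\[
[\partial S]=[\Gamma'_T]-[\Gamma_T].
\]

\textbf{Step 3: the Euler characteristic.} Give the dividing arcs unit spacing. The \emph{drift} of a curve that follows the rectangles is the total distance it moves to its left relative to the dividing arcs, seen from outside the ball. It does not depend on the direction of travel. The core of a spiral has drift $2$.

Let $S_0$ be a component of $S$. Suppose that it is made of $n_2$ disks in the balls, glued along $n_1$ arcs in the faces, and $n_0$ meridional disks. Then $\chi(S_0)=n_2-n_1+n_0$. The boundaries of the $n_2$ disks have total drift $2n_2$, which we split into parts.
\begin{itemize}
\item The arcs in the faces contribute nothing.
\item There are $4n_1$ rounded corners between a face and $\partial H$. Each contributes $\frac12$, as do the four corners of a square standard neighborhood of a negatively twisted Legendrian arc.
\item Each meridian of a tube contributes $-2$, because it is seen from inside the tube.
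\item A curve $c\subset T$ contributes $\det([\Gamma_T],[c])$, where $\det((1,s),(1,s'))=s'-s$. The sign depends only on our conventions. It can be read off from a standard neighborhood with very negative twisting: its meridian has drift $2$, and slopes approach the meridian as one moves inward.
\end{itemize}
Therefore
\begin{equation}\label{eq:chi}
2\chi(S_0)=\det([\Gamma_T],[\partial S_0]).
\end{equation}
Summing over the components gives $2\chi(S)=\det([\Gamma_T],[\Gamma'_T])>0$. So some component has positive Euler characteristic. By \eqref{eq:chi} its boundary is homologically nontrivial in $T$, so it is a compressing disk.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thick}}
By (C2), if $\epsilon$ is small, a reduction on $T$ either lowers the number of dividing curves or gives a thickening. A reduction $D$ on a long tube of a skeleton $\mathcal N$ enlarges that tube to a standard neighborhood of an arc whose twisting is greater by one. This gives a new skeleton $\mathcal N_D$. We prove the following by induction on the total absolute twisting of $\mathcal N$.
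\begin{itemize}
\item[$(*)$] The complement of $\mathcal N$ contains a reduction on $T$. If $T$ has two dividing curves, all such reductions give equivalent thickenings.
\end{itemize}
By Proposition~\ref{prop:many} there is a reduction $D$. If it lies on a tube, the complement of $\mathcal N_D$ contains a reduction on $T$ by induction. This proves the first assertion.

For the second, give each reduction $D$ a \emph{class}. If $D$ lies on $T$, this is the equivalence class of its thickening. If $D$ lies on a tube, it is the class provided by $(*)$ for $\mathcal N_D$. We must show that all reductions have the same class.

\emph{Disjoint reductions $D,D'$ have the same class.} This is immediate if either lies on $T$. If both lie on tubes, then attaching both gives a skeleton. This needs checking only when they lie on the same tube, where we may assume that they lie on different lines. After $D$ is attached, the line carrying $D'$ meets the new dividing arcs efficiently, except for one zigzag through three consecutive points. So the attaching arc of $D'$ either is still efficient or cuts off a bigon. In the first case $D'$ raises the twisting again, and in the second it is a trivial bypass by tightness. The resulting skeleton contains $\mathcal N_D$ and $\mathcal N_{D'}$. By induction its complement contains a reduction on $T$, and this represents both classes.

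\emph{In a given state, all trivial triples in segments have the same class.} Take a segment with at least two trivial triples. Those on this segment have the same class, by Lemma~\ref{lem:triples}(1). Any other one bounds a bypass disjoint from that of one of them. This follows from Lemma~\ref{lem:triples}(2) if it lies on the same sphere, and is clear otherwise.

\emph{This class does not depend on the faces.} By (C4) it suffices to change one face by a bypass. The bypass lies in one of the balls and is attached along a trivial arc. By Proposition~\ref{prop:many} and Lemma~\ref{lem:triples}(2), some reduction in one of the balls is disjoint from it. That reduction belongs to both states.

Finally, the faces can be isotoped off any given reduction relative to their boundary, so every reduction lies in a ball of some state. This proves $(*)$.

Part (1) of the theorem follows by applying $(*)$ repeatedly. For part (2), note that a segment on $T$ carries triples of both signs. So any two thickenings are given by bypasses $D,D'$ along such triples. Choose Legendrian long edges disjoint from $D$, and others disjoint from $D'$. By Theorem~\ref{thm:FT}, after stabilization and a contact isotopy the two systems agree. Then $D$ and $D'$ lie in the complement of one skeleton, and $(*)$ applies. \qed

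\subsection{Frames}
Let $M$ be a tight contact manifold. Fix an isotopy class of solid tori in $M$, with coordinates on their boundaries in which the meridian has slope $r\in[-\infty,0)$. A solid torus in this class with convex boundary is \emph{thin} if its slope lies in $(r,0)$. It is a \emph{frame} if it has two dividing curves of slope $0$. The next lemma is a version of Newman's diamond lemma.

\begin{lemma}\label{lem:frames}
Suppose that conclusions (1) and (2) of Theorem~\ref{thm:thick} hold in the exterior of every thin solid torus. Then any two frames are joined by a sequence of frames in which consecutive ones $F,F'$ satisfy one of the following, after contact isotopy.
\begin{enumerate}
\item[(i)] $F$ and $F'$ lie in a solid torus $V_2$ of the class with two dividing curves.
\item[(ii)] $F$ and $F'$ are obtained from a thin solid torus $V_1$ with two dividing curves by attaching disjoint bypasses. Attaching both gives a solid torus $V_2$ with four dividing curves of slope $0$.
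\end{enumerate}
\end{lemma}

\begin{proof}
Legendrian cores of two frames have a common stabilization. So after a contact isotopy both frames contain a thin solid torus $V_1$ with two dividing curves, of slope $s$ say. We show that all frames containing $V_1$ are joined, by induction on the length of the shortest path from $s$ to $0$.

Each such frame contains a solid torus $V'$ obtained by thickening $V_1$. The frames containing a given $V'$ are joined, by induction if $s^+<0$ and by (i) if $s^+=0$. By conclusion (2), it remains to compare solid tori $V',V''$ obtained from disjoint bypasses. Let $V_2$ be the result of attaching both. If $V_2$ is thin, it lies in a frame by conclusion (1), and this frame contains $V'$ and $V''$. Otherwise $V_2$ contains frames $F\supset V'$ and $F'\supset V''$. By (C2), either $V_2$ has two dividing curves, which is case (i), or it has four of slope $s^+$. Then $s^+=0$, and we are in case (ii).
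\end{proof}

\section{Surgeries of small negative slope}

Let $L$ be neither trivial nor a torus knot, and let $r$ be $c$-small with $c$ large. Let $M\in L(r)$ have surgery torus $V$. The manifold $M$ is Stein fillable, hence tight. We consider solid tori isotopic to $V$, with slopes measured from the contact framing of $L$. These slopes are well defined by Lemma~\ref{lem:core}. Theorem~\ref{thm:thick} applies to the knot exterior, so Lemma~\ref{lem:frames} applies to $M$.

Replacing a frame $F$ by a standard neighborhood with meridian $\infty$ gives a contact structure on $S^3$ and a Legendrian knot $L_F$. We orient the curves of slope $0$, and carry this orientation along any sequence of frames.

\begin{lemma}\label{lem:step}
Let $F,F'$ be consecutive frames as in Lemma~\ref{lem:frames}, and suppose that $L_F$ lies in $(S^3,\xi_{st})$. Then so does $L_{F'}$, and $F$ is isomorphic to $F'$. Moreover, either $L_F$ and $L_{F'}$ are isotopic, or for some $\sigma$ and $m$ they are isotopic to knots adjacent with sign $\sigma$, and $F$ has a collar $B^m_\sigma$.
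\end{lemma}

\begin{proof}
In case (i), the layer $V_2\setminus F$ embeds in the exterior of $L_F$, so it contains no torus of slope $\infty$. Hence $V_2$ has slope in $[0,\infty)$. If the slope is $0$, both frames are contact isotopic to $V_2$. Otherwise the shortest path from $r$ to this slope passes through vertices $-1/m,0,1/j$ with $m\geq2$ and $j\geq1$. Since $m+j>2$, the two edges at $0$ lie in different continued fraction blocks. By (C3), a contactomorphism of $V_2$ relative to the boundary takes $F$ to $F'$.

In case (ii), $V_1$ has slope $-1/m$, and $B=F\setminus V_1$ and $B'=F'\setminus V_1$ are basic slices. The layers $V_2\setminus F$ and $V_2\setminus F'$ are $S^1$-invariant. They contribute nothing to the relative Euler class of $V_2\setminus V_1$ on an annulus of slope $0$. So $B$ and $B'$ have the same sign $\sigma$, and $F\cong F'$.

Fill $M\setminus V_1$ with the tube $N$ for which $N\cup B$ is a standard neighborhood. Then $N\cup B'$ is one too. So $L_F$ and $L_{F'}$ lie in the same copy of $(S^3,\xi_{st})$, inside
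\[
U=N\cup(V_2\setminus V_1).
\]
Each of the two decompositions identifies $U$, relative to the boundary, with an invariant solid torus whose zero set $f^{-1}(0)$ consists of two chords. The knot becomes a fiber over one chord, and $N$ becomes the tube over a disk in the region of sign $\sigma$ next to that chord. The pair of chords is determined by the relative Euler class of $U$, so it is the same in both cases. If the two knots lie over the same chord, they are isotopic by (C1). Otherwise they are adjacent up to isotopy.

It remains to see that $\sigma$ is then the sign of the middle region. If not, $U\setminus N$ is the complement of a tube over one outer region, and also of a tube over the other. Attach an invariant collar to $\partial U$ that closes the first chord to a circle around the first outer region. In the first description the zero set has no contractible circle, so the result is tight \cite{Gi01}. In the second it has a contractible circle and a further component, so the result is overtwisted. This is a contradiction.
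\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' statements and the last assertion are Lemma~\ref{lem:if}. Suppose that $L(r)\cong L'(r)$, and put $t=tb(L)$ and $t'=tb(L')$. The orders of the first homology groups give $|qt-p|=|qt'-p|$. Since $0<2p/q<1$, we get $t=t'$. By Theorem~\ref{thm:sorya}, the two knots have the same smooth type. If it is trivial or a torus knot, it is Legendrian simple \cite{EF,EH01}, and $L'$ is isotopic to $L$ by \cite[Corollary 1.2]{LZ}.

Otherwise let $M\in L(r)$ have surgery torus $V$. It is contactomorphic to a member of $L'(r)$. By Lemma~\ref{lem:core}, the surgery torus of that member becomes a frame $V'\subset M$ with $L_{V'}=L'$. Lemmas~\ref{lem:frames} and~\ref{lem:step} join $L$ to $L'$ by isotopies and adjacencies, through frames isomorphic to $V$. This proves (2).

Let $p\geq2$, so that $r$ is not joined to $0$ by an edge. Choose $V$ so that all its basic slices have sign $\sigma$. Then every collar of $V$ of the form $B^m_\pm$ has sign $\sigma$. Indeed, the path from $r$ to $0$ through $-1/m$ shortens to the shortest path, and tightness forces the signs of the merged slices to agree \cite{Ho00}. By Lemma~\ref{lem:step}, $L\sim_\sigma L'$ for some orientation of $L'$.

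Orient $L'$ so that $L\sim_+L'$. If $L\sim_-L'$, we are done. Otherwise $L\sim_--L'$. Reversing both orientations changes the sign of an adjacency, so $-L\sim_+L'$. Exchanging the roles of the two knots shows that $-L'\sim_+L$ or $-L'\sim_+-L$. Since $L\sim_+L'\sim_+-L$, we get $-L'\sim_+-L$ in either case. This says that $L'\sim_-L$, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The last assertion of Theorem~\ref{thm:main} shows that (1) implies (2). Part (1) of that theorem shows that (2) implies (3). Clearly (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Put $t=tb(L)$. Bennequin's inequality and the hypothesis give $t\neq0$. Let $U$ be the solid torus of an adjacency of sign $\sigma$ between $L$ and another knot. Its boundary has four dividing curves. A Legendrian meridian of $U$ has rotation number $\pm1$, with sign determined by $\sigma$. So a ruling curve $\lambda\subset\partial U$ of the Seifert slope has $rot(\lambda)=rot(L)\pm t$. For one value of $\sigma$, depending only on $t$ and $rot(L)$, we have $|rot(\lambda)|\geq2g$.

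Take this value. A convex Seifert surface of genus $g$ for $\lambda$ outside $U$ has $2|t|$ dividing arcs, and its regions satisfy
\[
\chi(R_+)+\chi(R_-)=1-2g+2|t|.
\]
If no arc cuts off a half-disk, every disk region meets at least two arcs, so $\chi(R_\pm)\leq|t|$. This gives $|rot(\lambda)|=|\chi(R_+)-\chi(R_-)|\leq2g-1$, a contradiction. Hence there is a bypass, which enlarges $U$ to a standard neighborhood. Both knots are cores of maximal twisting in it, so they are isotopic.

Adjacent knots have the same classical invariants. So $L\sim_\sigma L'$ implies that $L'$ is isotopic to $L$, and $L$ has no other twin. The last claim follows because a knot type has only finitely many Legendrian representatives with given $tb$ \cite{CGH}.
\end{proof}

\section{A Legendrian knot with no characterizing slope}

By Lemma~\ref{lem:if}, it suffices to find twins that are not isotopic. We start with two isotopic knots that are adjacent in two ways. We then perform surgeries that obstruct the isotopy but leave each adjacency intact.

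\subsection{The model}
Let $J$ be the Legendrian right-handed trefoil with $tb=1$. Write $N(J)=D\times S^1$ with $\xi=\ker(dz-y\,d\theta)$, where $D$ is a large disk about the origin in the $(y,z)$-plane. Let $A$, $L_0$ and $B$ be the fibers over $a=(0,-1)$, $(0,0)$ and $b=(0,1)$. Let $N_0=D_0\times S^1$ be a small standard neighborhood of $L_0$. Let $a_\pm$ be the half of the unit circle in $\{\mp y\geq0\}$. A thin invariant neighborhood $U_\pm$ of $a_\pm\times S^1$ shows that $A$ and $B$ are adjacent with sign $\pm$.

In the slice $D\times\{0\}$ take a disk $E_\pm$, disjoint from $D_0$, that is slightly larger than the cross-section of $U_\pm$. Let $O_\pm$ be a Legendrian approximation of $\partial E_\pm$ that links $A$ positively, with $rot=0$ and $tb=-1-2n$. Shrinking $E_\pm$ towards $a$ moves $O_\pm$ to a meridian of $A$, in the complement of $A\cup N_0$. Shrinking it towards $b$ does the same for $B$.

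By Theorem~\ref{thm:FT}, we can fix $n$ so large that these four isotopies are homotopic to Legendrian isotopies ending at $S_+^nS_-^n$ of the standard Legendrian meridians of $A$ and $B$. We also arrange that $O_\pm$ is stabilized with both signs.

\subsection{The pattern}
Let $\Lambda_0$ be a Legendrian knot, and let $\Lambda_1=S_+^nS_-^n\Lambda_0\subset N(\Lambda_0)$. Legendrian surgery on $\Lambda_1$ turns $N(\Lambda_0)$ into a solid torus $N$. Let $\kappa\subset N$ be the dual knot. It is Legendrian isotopic to the standard Legendrian meridian of $\Lambda_1$ \cite[Proposition 2]{DG}. Let $W$ be a standard neighborhood of a Legendrian knot.

\begin{lemma}\label{lem:pattern}
There is a contact embedding $N\subset W$ such that $\kappa\#J$ does not lie in a ball in $W$, and such that $\kappa$ has a graded normal ruling for every contact embedding of $W$ in $(S^3,\xi_{st})$.
\end{lemma}

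\begin{proof}
If $\Lambda_0\subset S^1\times S^2$ passes once over the $1$-handle, the surgery cancels that handle. So $N$ embeds in a Darboux ball in $W$, with core the unknot $\kappa_0$ with $tb=-1$. Draw $\kappa_0$ as the band sum of a two-component unlink along a short band. Let $\eta$ be the unknot with $tb=-1$ that encircles the band. It is split from $\kappa_0$, so we may assume that it misses the Darboux ball.

Take a knot in $W$ that passes once through $\eta$ alongside the band. Push it off $N$ and make it Legendrian; call the result $\Lambda'$. Contact $(+1)$-surgery on $\eta$ and Legendrian surgery on $\Lambda'$ cancel. They return $W$ with a new embedding of $N$, and they reroute the band of $\kappa_0$ along $\Lambda'$.

We choose $\Lambda'$ to produce the following pattern, up to twisting of the band. Write the square knot as a band sum of a two-component unlink, and take the solid torus complementary to a meridian of the band. Let $\kappa_j$ be the knot with $j$ full twists in the band. The oriented resolution of a twist is the unlink, so the HOMFLYPT polynomials satisfy
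\[
P(\kappa_{j+1})-1=\mathsf v^{\pm2}\bigl(P(\kappa_j)-1\bigr).
\]
The square knot has $P\neq1$, so the knots $\kappa_j\#J$ are pairwise distinct. Hence $\kappa\#J$ does not lie in a ball in $W$.

Now embed $W$ in $S^3$. The unknot $\kappa_0$ bounds a Lagrangian disk in the Weinstein domain $S^1\times B^3$ defined by $\eta$. The disk survives the attachment of the canceling handle along $\Lambda'$. So $\kappa$ bounds a Lagrangian disk in $B^4$. It therefore has a graded augmentation \cite{EHK}, and hence a graded normal ruling \cite{FI,Sa05}.
\end{proof}

Apply Theorem~\ref{thm:thick}(1) to the exterior of $\kappa\#J$ in $W$, in coordinates where the meridian of $W$ has slope $0$. A tight solid torus contains no concentric convex torus of meridional slope. So there is an integer $m<0$ with the following property.
\begin{itemize}
\item[$(**)$] Let $W'$ be a tight solid torus with convex boundary that contains a Legendrian knot. Suppose that the pair is diffeomorphic to $(W,\kappa\#J)$, respecting the contact framing of the knot. Then the slope of $W'$, measured from the contact framing of $W$, is greater than $m$.
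\end{itemize}

\subsection{The twins}
Put $m_0=3-m$. Choose large coprime integers $u,v$ with $u>m_0$ and $v>u+m_0$. Let $C_0\subset N_0$ be the $1$-jet of the $u$-valued function $z=\delta\sin(2\pi v\theta/u)$, for small $\delta$. It is a cable of $L_0$, of slope $v/u$ relative to the contact framing. We have
\[
tb(C_0)=u^2+uv-v=2g(C_0)-1,
\]
which is $v$ less than the framing given by the cabling torus. Put $C=S_+S_-C_0$, and embed $W$ as $N(C)\subset N(C_0)$. Let $M_0$ be obtained from $S^3$ by replacing $N\subset W$ with $N(\Lambda_0)$.

Take a Legendrian arc $e_0$ from $\Lambda_0$ to $\partial W$. Continue it by a Legendrian arc $e_\pm$ to $O_\pm$, as follows. The arcs $e_\pm$ agree inside $N_0$ and leave it at the lowest point of $D_0\times\{0\}$. They then approximate the straight path down to $\partial E_\pm$, with the same twisting relative to the slice. Let $\Lambda_\pm\subset M_0$ be the Legendrian band sum of $\Lambda_0$ and $O_\pm$ along $e_0\cup e_\pm$. It is disjoint from $U_\pm$.

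The unknot $O_\pm$ bounds a disk disjoint from $\Lambda_0$ and the band. So $\Lambda_\pm$ is Legendrian isotopic to $\Lambda_1$ in $M_0$, and Legendrian surgery on it gives $(S^3,\xi_{st})$.

\begin{lemma}\label{lem:twins}
After sufficient stabilization of $e_\pm$, there is a contactomorphism of $M_0$ that fixes $A$ and takes $\Lambda_+$ to $\Lambda_-$, and there is another that fixes $B$ and does the same. The stabilization can be chosen independently of $e_0$.
\end{lemma}

\begin{proof}
Call a path of embeddings of a solid torus \emph{realizable} if it is homotopic, relative to its ends, to a path of contact embeddings.

Let $\gamma=S_+S_-\gamma_0$. Sliding $N(\gamma)$ along $\gamma$ is a loop of contact embeddings. Also, $N(\gamma)$ lies in a rotationally symmetric neighborhood of each of the two transverse push-offs of $\gamma_0$. Rotating these neighborhoods positively gives two loops of contact embeddings. They spin $N(\gamma)$ about its core in opposite directions, and each turns the contact planes once in the positive direction. So spinning is realizable. The product of the two loops is smoothly null-homotopic and turns the contact planes twice. All this applies to $C$ and to $O_\pm$.

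Translation of $\theta$ by $1/v$ is a contact isotopy that returns $C_0$ to itself. Follow it by sliding along $C_0$ back to the initial parametrization. The torus of rotations of $N_0$, modulo the circle that preserves $C_0$, is swept out once by this translation. So this loop and the full slide along $C_0$ generate all loops of the parametrized knot $C_0$ given by rotations of $N_0$. As spinning is realizable, the full meridional rotation of $N_0$ is realizable on $W$.

Now compare $W\cup e_+\cup N(O_+)$ with $W\cup e_-\cup N(O_-)$, where the arcs carry their contact framings. They are smoothly isotopic in the complement of $A$: shrink $E_+$ towards $a$, and expand it to $E_-$. In the complement of $B$, shrinking $E_\pm$ towards $b$ drags $e_\pm$ along $a_\pm$. The two results differ by a Dehn twist along $\partial D_0$, so they are isotopic by a full meridional rotation of $N_0$.

In both cases the paths followed by $W$ and by $N(O_+)$ are realizable, inside and outside $N_0$ respectively. So there is a contact isotopy, in the complement of $A$ or of $B$, that returns $W$ to itself by the identity and takes $N(O_+)$ to $N(O_-)$. It takes $e_+$ to an arc that is isotopic to $e_-$ as a framed arc with fixed ends. The rotation numbers of these two arcs differ by an even integer. The null-homotopic loop of $W$ changes this difference by two, so we may assume that it vanishes. By Theorem~\ref{thm:FT}, the arcs are Legendrian isotopic after $S_+^lS_-^l$ for all large $l$. The resulting contactomorphisms are the identity on $W$, so they induce the required maps of $M_0$.
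\end{proof}

Let $K_A$ and $K_B$ be the images of $A$ and $B$ in $(S^3,\xi_{st})$ after Legendrian surgery on $\Lambda_+$ or $\Lambda_-$. By Lemma~\ref{lem:twins} and (C1), their oriented Legendrian types do not depend on the sign. The solid torus $U_\pm$ survives the surgery on $\Lambda_\pm$. Hence $K_A$ and $K_B$ are twins.

\subsection{The twins are not isotopic}
We make one last choice. Inside a Darboux ball $\mathbb B$, tie a Legendrian torus knot $T_{2,-k}$ in the arc $e_0$, with $k$ large and odd.

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Suppose that $K_A$ and $K_B$ are isotopic as unoriented Legendrian knots.

\textbf{Step 1: passing to a cover.} Let $Y\subset\mathbb B$ be the complement of a standard tube about the knotted arc. Then $V=S^3\setminus Y$ is a solid torus of knot type $T_{2,-k}$ that contains $K_A$. A cross-section $\Delta$ of the tube misses $A$ and meets $\Lambda_+$ in two points of opposite signs. So the infinite cyclic cover of $M_0\setminus Y$ dual to $\Delta$ extends over the surgery, and it gives the universal cover of $V$. Let $\mathcal L_A$ be the union of two consecutive lifts of $K_A$.

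Negative torus knots are uniformly thick \cite[Theorem 1.2]{EH05}. So every solid torus of this knot type lies in a standard neighborhood, and its universal cover is tight. By (C1), $\mathcal L_A$ is therefore a well-defined Legendrian link in $(S^3,\xi_{st})$. Its type does not change when $V$ is shrunk slightly. It is thus constant along any smooth isotopy of $V$ through solid tori containing $K_A$.

Before the surgery, the cover is an infinite boundary connected sum of copies of $M_0\setminus\mathbb B$. Each lift of $\Lambda_+$ is the connected sum of $O_+$ in one copy with $\Lambda_0$ in the next. By the choice of $n$, this is the connected sum of the standard Legendrian meridian of $A$ with $\Lambda_1$. Equivalently, $A$ is summed with the standard Legendrian meridian of $\Lambda_1$ in the next copy. After the surgery this meridian is $\kappa$. Hence
\[
\mathcal L_A=(A\#\kappa)\cup(\kappa\#J),\qquad\text{and likewise}\qquad
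\mathcal L_B=(B\#\kappa)\cup(\kappa\#J).
\]
In each component the first summand is in its given position in $S^3$, and the second is a local knot.

These links are not split, by Lemma~\ref{lem:pattern} and because $C$ links $A$ and $B$. So $\partial Y$ is incompressible in the exteriors of $K_A$ and $K_B$. The manifolds $V\setminus K_A$ and $V\setminus K_B$ do not depend on $k$, since changing $k$ only twists along $\Delta$. Take $k$ larger than the order of every exceptional fiber in their JSJ pieces. Then $Y$ is the only JSJ piece of its kind in either knot exterior \cite{Bu06}. A contactomorphism taking $K_A$ to $K_B$ therefore preserves $V$ up to smooth isotopy. So some contactomorphism $\phi$ of $S^3$ takes $\mathcal L_A$ to $\mathcal L_B$.

The pattern $\kappa\#J\subset W$ was fixed before $u$ and $v$. For large $u,v$, the cable space $N_0\setminus W$ is therefore a JSJ piece of either link exterior. It is the only piece that separates the two components and has an exceptional fiber of order $u$. One side of it in $S^3$ is the solid torus $W$, and the other is a trefoil exterior. So $\phi$ takes $A\#\kappa$ to $K_0:=B\#\kappa$, and $\phi(W)$ is smoothly isotopic to $W$ through solid tori that contain $\kappa\#J$ and miss $K_0$.

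\textbf{Step 2: the knot underlying a cable.} Call a Legendrian knot $C'\subset S^3\setminus K_0$ \emph{admissible} if it is smoothly isotopic to $C_0$ in $S^3\setminus K_0$ and $tb(C')\geq tb(C_0)-m_0$. Bennequin's inequality gives $tb(C')\leq tb(C_0)$.

Take a convex cabling annulus outside $N(C')$, bounded by ruling curves. Together with an annulus in $\partial N(C')$, it bounds a solid torus $N'$ that is isotopic to $N_0$ and misses $K_0$. Suppose that $\partial N'$ has $2h$ dividing curves of slope $i/j$, measured from the contact framing of $L_0$, with $j\geq1$. A ruling curve of $\partial N(C')$ lies on $\partial N'$, so
\[
h\,|vj-ui|\leq v+m_0.
\]
We have $i<j$, since a trefoil has $tb\leq1$. If $i<0$, the left side is at least $v+u$. If $0<i<j$, it is at least $2v-u$. Both exceed $v+m_0$. So $i=0$, and then $h=1$. Thus $N'$ is a standard neighborhood of a Legendrian knot, which we say \emph{underlies} $C'$.

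The cabling annulus is unique up to isotopy, and twisting along $\partial N(C')$ is undone by sliding its boundary through ruling curves. By (C4), two choices are joined by a sequence in which consecutive solid tori $N'$ are nested. Nested standard neighborhoods of equal slope have isotopic cores. So the underlying knot is well defined up to Legendrian isotopy in $S^3\setminus K_0$. An admissible stabilization of $C'$ has the same underlying knot, because we can extend the annulus inward and again obtain nested solid tori. The knot underlying $C$ is $L_0$, and the knot underlying $\phi(C)$ is $\phi(L_0)$.

\textbf{Step 3: following the solid torus.} Let $W'$ be a solid torus in the isotopy from $W$ to $\phi(W)$, shrunk slightly to have convex boundary. By $(**)$ its slope exceeds $m$. So it has Legendrian cores of twisting at least $m$, measured from the contact framing of $C$. All cores of twisting at least $m-1$ are admissible. We claim that the cores of twisting at least $m$ all have the same underlying knot.

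We apply Lemma~\ref{lem:frames} inside $W'$, with slopes shifted so that $m$ becomes $0$. To check its hypothesis, let $V_1\subset W'$ be thin. Take a convex annulus from a ruling curve on $\partial V_1$ to a Legendrian divide on $\partial W'$. All its dividing arcs end on $\partial V_1$. There are at least two of them, because the two slopes lie on opposite sides of an integer. An outermost arc gives a bypass, which lowers the number of dividing curves or gives a thickening. This proves conclusion (1). Every thickening comes from a bypass disjoint from some such annulus. Bypasses on one annulus, or on annuli with disjoint interiors, can be made disjoint. So conclusion (2) follows from (C4).

It now suffices to compare the cores of consecutive frames. In case (i) they are stabilizations of maximal cores of $V_2$, and these are unique by (C3). In case (ii), $V_1$ contains a core of twisting $m-1$, which is a stabilization of both. The claim follows from Step 2.

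A core of $W'$ remains a core of all nearby solid tori. So the underlying knot is constant along the isotopy from $W$ to $\phi(W)$, and $\phi(L_0)$ is Legendrian isotopic to $L_0$ in $S^3\setminus K_0$. We conclude that the ordered Legendrian links
\begin{equation}\label{eq:links}
(A\#\kappa)\cup L_0\qquad\text{and}\qquad(B\#\kappa)\cup L_0
\end{equation}
are isotopic.

\textbf{Step 4: rulings.} Both $A\cup L_0$ and $B\cup L_0$ are the $2$-copy of $J$. The knot $L_0$ is the upper component of the first and the lower component of the second. Let $R_d$ be the number of graded normal rulings of the $2$-copy when the Maslov potential of the upper component exceeds that of the lower by $d$.

Draw $J$ with two nested left cusps, two nested right cusps and three crossings, all of degree $0$. The $2$-copy has one crossing near each cusp, and three groups of four crossings. A crossing near a cusp has degree $0$ only if $d=1$. The other crossings between different components have degree $0$ only if $d=0$. So for $d\neq0,1$, a ruling is a pair of rulings of the components, and $R_d=9$.

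For $d=1$ there is a further ruling, which switches exactly at the four crossings near the cusps. For $d=0$ there is a further ruling too. It switches at all twelve crossings of the three groups, except for the two self-crossings in the first group and the two in the third. Hence
\[
\{d: R_d>9\}=\{0,1\}.
\]

The number of graded rulings is a Legendrian invariant \cite{PC}. Connected sum with $\kappa$ multiplies it by the number of graded rulings of $\kappa$, which is positive by Lemma~\ref{lem:pattern}. So an isotopy between the links \eqref{eq:links} gives an integer $d_0$ with $R_d=R_{d_0-d}$ for all $d$. This forces $d_0=1$. But the parity of $d$ determines the relative orientation of the components, and hence the sign of their linking number $\pm1$. An isotopy preserves this sign, so $d_0$ is even.

This contradiction shows that the twins $K_A$ and $K_B$ are not isotopic. By Lemma~\ref{lem:if}, all their contact surgeries agree.
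\end{proof}

\begin{thebibliography}{LWZ25}

\bibitem[BEE12]{BEE} F.~Bourgeois, T.~Ekholm and Y.~Eliashberg, \emph{Effect of Legendrian surgery}, Geom. Topol. 16 (2012).

\bibitem[Bu06]{Bu06} R.~Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006).

\bibitem[CEK]{CEK} R.~Casals, J.~Etnyre and M.~Kegel, \emph{Stein traces and characterizing slopes}, arXiv:2111.00265.

\bibitem[CEM]{CEM} A.~Chakraborty, J.~Etnyre and H.~Min, \emph{Cabling Legendrian and transverse knots}, arXiv:2012.12148.

\bibitem[CGH09]{CGH} V.~Colin, E.~Giroux and K.~Honda, \emph{Finitude homotopique et isotopique des structures de contact tendues}, Publ. Math. IH\'ES 109 (2009).

\bibitem[DG09]{DG} F.~Ding and H.~Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. 2 (2009).

\bibitem[DP17]{DP} I.~Dynnikov and M.~Prasolov, \emph{Rectangular diagrams of surfaces: representability}, Sb. Math. 208 (2017).

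\bibitem[DS]{DS} I.~Dynnikov and V.~Shastin, \emph{Distinguishing Legendrian knots with trivial orientation-preserving symmetry group}, arXiv:1810.06460.

\bibitem[EHK16]{EHK} T.~Ekholm, K.~Honda and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016).

\bibitem[El92]{El92} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem[EF09]{EF} Y.~Eliashberg and M.~Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009).

\bibitem[Et08]{Et08} J.~Etnyre, \emph{On contact surgery}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem[EH01]{EH01} J.~Etnyre and K.~Honda, \emph{Knots and contact geometry I}, J. Symplectic Geom. 1 (2001).

\bibitem[EH05]{EH05} J.~Etnyre and K.~Honda, \emph{Cabling and transverse simplicity}, Ann. of Math. 162 (2005).

\bibitem[ELT]{ELT} J.~Etnyre, Y.~Li and B.~Tosun, \emph{Knotted solid tori in contact manifolds}, arXiv:2502.15165.

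\bibitem[ENV13]{ENV} J.~Etnyre, L.~Ng and V.~V\'ertesi, \emph{Legendrian and transverse twist knots}, J. Eur. Math. Soc. 15 (2013).

\bibitem[FI04]{FI} D.~Fuchs and T.~Ishkhanov, \emph{Invariants of Legendrian knots and decompositions of front diagrams}, Mosc. Math. J. 4 (2004).

\bibitem[FT97]{FT} D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology 36 (1997).

\bibitem[GMT03]{GMT} D.~Gabai, R.~Meyerhoff and N.~Thurston, \emph{Homotopy hyperbolic 3-manifolds are hyperbolic}, Ann. of Math. 157 (2003).

\bibitem[Gh06]{Gh06} P.~Ghiggini, \emph{Linear Legendrian curves in $T^3$}, Commun. Contemp. Math. 8 (2006).

\bibitem[Gi01]{Gi01} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001).

\bibitem[Ho00]{Ho00} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

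\bibitem[Ho02]{Ho02} K.~Honda, \emph{Gluing tight contact structures}, Duke Math. J. 115 (2002).

\bibitem[La19]{La19} M.~Lackenby, \emph{Every knot has characterising slopes}, Math. Ann. 374 (2019).

\bibitem[LZ]{LZ} Y.~Li and C.~Zhang, \emph{Characterizing slopes for Legendrian knots}, arXiv:2608.06079.

\bibitem[LWZ]{LWZ} Z.~Li, S.~Wan and H.~Zhou, \emph{Surgeries on knots and tight contact structures}, arXiv:2510.05294.

\bibitem[Mc]{Mc} A.~McCullough, \emph{Legendrian large cables and new phenomenon for non-uniformly thick knots}, arXiv:1810.12327.

\bibitem[Mi03]{Mi03} K.~Mishachev, \emph{The $N$-copy of a topologically trivial Legendrian knot}, J. Symplectic Geom. 1 (2003).

\bibitem[PC05]{PC} P.~Pushkar' and Yu.~Chekanov, \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys 60 (2005).

\bibitem[Sa05]{Sa05} J.~Sabloff, \emph{Augmentations and rulings of Legendrian knots}, Int. Math. Res. Not. (2005).

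\bibitem[So24]{So24} P.~Sorya, \emph{Characterizing slopes for satellite knots}, Adv. Math. 450 (2024).

\bibitem[Tr01]{Tr01} L.~Traynor, \emph{Generating function polynomials for Legendrian links}, Geom. Topol. 5 (2001).

\bibitem[Wa68]{Wa68} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\bibitem[WZ]{WZ} S.~Wan and H.~Zhou, \emph{Negative contact surgery on Legendrian non-simple knots}, arXiv:2405.00855.

\bibitem[Ya16]{Ya16} K.~Yasui, \emph{Maximal Thurston--Bennequin number and reducible Legendrian surgery}, Compos. Math. 152 (2016).

\end{thebibliography}

\end{document}
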